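\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\ff}{\mathfrak}
\newcommand{\lt}{\otimes^L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Recognizing derived categories of smooth proper algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

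\begin{abstract}
Given a saturated dg category with a bounded $t$-structure, necessary
and sufficient conditions are found for it to be the derived category
of twisted coherent sheaves on a smooth proper algebraic space, with
its standard $t$-structure. The heart must be noetherian, and its
simple objects must form a bounded set of pairwise orthogonal points.
As an application, two problems of To\"en and Vaqui\'e are solved. The
moduli space of a system of points in their sense is always proper,
and their hypotheses on the behaviour of the $t$-structure in families
can be replaced by the noetherian property of the heart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Gabriel~\cite{Ga}, a noetherian scheme $X$ is
determined by the abelian category $\coh X$, whose simple objects
correspond to the closed points of $X$. Calabrese and
Groechenig~\cite{CG} extended this theorem to algebraic spaces by
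recovering $X$ as a moduli space of point-like objects. Bondal and
Orlov~\cite{BO} used point-like objects to recover a smooth projective
variety with ample or anti-ample canonical bundle from its derived
category.

In these results the category is known in advance to come from
geometry. It is another matter to decide whether an abstract category
does so. In homological dimension one this is answered by the
classification, due to Reiten and Van den Bergh~\cite{RV}, of
noetherian hereditary categories with Serre duality.

In arbitrary dimension the question was taken up by To\"en and
Vaqui\'e~\cite{TV2}. They start from a saturated dg category $T$ over
an algebraically closed field of characteristic zero and a set
$\Sigma$ of objects such that
\begin{enumerate}
\item $\Sigma$ is a spanning class of pairwise orthogonal point objects,
\item $\Sigma$ is bounded, and
\item $\Sigma$ cogenerates, in a strong sense, a $t$-structure which
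is perfect and open.
\end{enumerate}
A perfect $t$-structure is, in particular, bounded on $T$ with
noetherian heart. Openness means that belonging to the heart is an
open condition in algebraic families. From these data they construct
a smooth separated algebraic space $M_\Sigma$ of finite type and a
functor $\phi_\Sigma$ from $T^{op}$ to twisted perfect complexes on
$M_\Sigma$. They prove that $\phi_\Sigma$ is an equivalence if and
only if $M_\Sigma$ is proper.

Two problems are raised in the introduction to~\cite{TV2}. The first
is to find a condition that guarantees properness of $M_\Sigma$. It is
suggested there that one might add a stability condition to the data.
The second is to replace openness and perfectness, which involve the
$t$-structures induced on all families of objects, by conditions on
$T$ itself.

We solve both problems. Write $\Perf(X,\alpha)$ and $\coh(X,\alpha)$
for the perfect complexes and the coherent sheaves twisted by
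$\alpha\in H^2_{et}(X,\bb G_m)$. Let $M$ be the moduli space of
objects of $T$ with no negative self-extensions and only scalar
endomorphisms (see Section~\ref{moduli}).

\begin{theo}[Recognition]
Let $T$ be a saturated dg category over an algebraically closed field
of any characteristic, and let $\cc A$ be the heart of a bounded
$t$-structure on $T$. The following are equivalent:
\begin{enumerate}
\item there are a smooth proper algebraic space $X$, a class
$\alpha\in H^2_{et}(X,\bb G_m)$, and an equivalence
$T\simeq\Perf(X,\alpha)$ taking $\cc A$ onto $\coh(X,\alpha)$;
\item $\cc A$ is noetherian, its simple objects form a bounded set,
and any two simple objects $x,x'$ satisfy
$$\Hom(x,x'[i])=0\quad\text{unless $x\cong x'$ and $i\leq\dim_xM$.}$$
\end{enumerate}
\end{theo}

The problems of To\"en and Vaqui\'e are answered by the following
consequence. Its terms are defined in Sections~\ref{main}
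and~\ref{systems}.

\begin{theo}[Properness]
Let $\Sigma$ be a bounded set of pairwise orthogonal point objects in
a saturated dg category $T$. Suppose that $\Sigma$ cogenerates a
bounded $t$-structure with noetherian heart. Then $\Sigma$ is the set
of closed points of a smooth and proper open subspace
$M_\Sigma\subseteq M$, and $\phi_\Sigma$ is an equivalence.
\end{theo}

Thus no further condition is needed for properness. Of the hypotheses
in~(3), only ordinary cogeneration of a bounded $t$-structure with
noetherian heart remains.

The proof has three steps. We first show that in any noetherian heart
whose simple objects form a bounded set, being simple is an open
condition (Theorem~\ref{open}). This produces a separated algebraic
space $X$ and a functor from $T$ to complexes on $X$. The main step is
to prove that this functor is $t$-exact (Theorem~\ref{exact}), at a
stage where it is not known to be faithful. Here we use the non-closed
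points of $X$, in the manner of Gabriel's spectrum: a minimal
counterexample embeds in the object attached to a generic point of its
support, and is then compared with its translates under the residue
field. Finally, exactness implies the valuative criterion of
properness.

Several of our tools come from earlier work. The use of noetherian
hearts in families, and of flat limits over a discrete valuation ring,
is due to Abramovich and Polishchuk~\cite{AP}; see also Artin and
Zhang~\cite{AZ}. The derivation of smoothness from the intersection
theorem is the method of Bridgeland--Maciocia~\cite{BM} and
Bridgeland--King--Reid~\cite{BKR}, where the moduli space is projective
from the outset. The functor that we use is the dual of the one
in~\cite{TV2}.

\section{Noetherian hearts and base change}\label{base}

Throughout, $k$ is an algebraically closed field and
$\otimes=\otimes_k$. Apart from dg algebras, all $k$-algebras are
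commutative. We fix a {\it saturated\/} dg category $T$, that is, the
category of perfect right modules over a smooth and proper dg algebra
$B$. The symbol $\Hom$ refers to morphisms in the homotopy category.

Given a $k$-algebra $R$, let $\cc D_R$ be the derived category of
$B\otimes R$ and let $T_R\subset\cc D_R$ be the subcategory of perfect
modules. We put $\cc D=\cc D_k$. For $E\in\cc D_R$ and a homomorphism
$R\to R'$ we write $E_{R'}=E\lt_RR'$, and we write
$E_y=E_{\kappa(y)}$ for $y\in\Spec R$.

The following facts can be found in~\cite[\S2.2]{TV1}
and~\cite[\S\S1--2]{TV2}. An object of $\cc D_R$ lies in $T_R$ if and
only if it is perfect as a complex of $R$-modules. For $E,F\in T_R$ the
complex $\RHom(E,F)$ is perfect over $R$, and its formation commutes
with base change. The category $T$ has a Serre functor $\bb S$.

Until the end of Section~\ref{exactness} we fix a bounded
$t$-structure on $T$ whose heart $\cc A$ is noetherian. It extends to
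a $t$-structure on $\cc D$ which is compatible with filtered
colimits~\cite[2.13]{AGH}. The heart of the latter is the locally
noetherian Grothendieck category $\cc C=\Ind\cc A$, whose noetherian
objects are those of $\cc A$. Each $\cc D_R$ has a $t$-structure that
is preserved and reflected by the forgetful functor
$\cc D_R\to\cc D$. Its heart $\cc C_R$ is the category of objects of
$\cc C$ with an action of $R$ (see~\cite[\S3]{TV2}). We denote the
cohomology functors of these $t$-structures by $\cc H^i$, and the
cohomology of complexes by $H^i$.

If $R$ is of finite type over $k$, then the generators $F\otimes R$,
$F\in\cc A$, of $\cc C_R$ are noetherian by the Hilbert basis theorem
of~\cite[\S B5]{AZ}. The same is true if $R$ is essentially of finite
type, because a subobject of a localization is the localization of its
preimage.

In the next two lemmas $V$ is a discrete valuation ring essentially of
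finite type over $k$, with uniformizer $\pi$, residue field $\kappa$
and fraction field $K$. The lemmas are variants of results
in~\cite[\S3]{AP}.

\begin{lem}\label{nak}
The following statements hold.
\begin{enumerate}
\item Every object of $T_V$ is bounded and has noetherian cohomology
objects in $\cc C_V$.
\item Every noetherian object of $\cc C_V$ belongs to $T_V$.
\item If $Q\in\cc C_V$ is noetherian and $\pi Q=Q$, then $Q=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bounded objects with noetherian cohomology form a thick
subcategory, and it contains $B\otimes V$.

(2) Choose $n$ with $B\in T^{\leq n}$ and $\bb SB\in T^{\geq -n}$. For
$Q\in\cc A$ we have
$$H^i(Q)=\Hom(B,Q[i])=\Hom(Q[i],\bb SB)^*,$$
and this vanishes for $|i|>n$. Passing to filtered colimits, we get
the same vanishing for all $Q\in\cc C$.

If $Q\in\cc C_V$ is noetherian, there is an exact sequence
$0\to Q'\to F\otimes V\to Q\to0$ with $F\in\cc A$ and $Q'$ noetherian.
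It gives exact sequences
$$H^i(F)\otimes V\to H^i(Q)\to H^{i+1}(Q').$$
By descending induction on $i$, the $V$-module $H^i(Q)$ is finitely
generated for every noetherian $Q$. Since $V$ is regular, $Q$ is
perfect over $V$.

(3) An epimorphism from a noetherian object to itself is invertible.
So $\pi$ acts invertibly on $\End(Q)$, which is a finitely generated
$V$-module by~(2). Hence $\End(Q)=0$.
\end{proof}

\begin{lem}\label{dvr}
Let $E\in T_V$.
\begin{enumerate}
\item If $E_\kappa\in\cc D_\kappa^{\leq n}$, then $E_K\in\cc D_K^{\leq n}$.
\item If $E_\kappa$ is a simple object of $\cc C_\kappa$, then $E_K$ is
a simple object of $\cc C_K$.
\end{enumerate}
\end{lem}

\begin{proof}
There are exact sequences
$$0\to\cc H^i(E)/\pi\cc H^i(E)\to\cc H^i(E_\kappa)\to
\ker\bigl(\pi\,|\,\cc H^{i+1}(E)\bigr)\to0.$$
By Lemma~\ref{nak}, $\cc H^i(E_\kappa)=0$ implies $\cc H^i(E)=0$. Since
$E_K$ is a filtered colimit of copies of $E$, statement~(1) follows.

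In case~(2) the same sequences show that $E\in\cc C_V$, that $\pi$ is
a monomorphism on $E$, and that $E/\pi E=E_\kappa$. Thus
$E_K=\bigcup_m\pi^{-m}E$ is a non-zero object of $\cc C_K$. Let $N$ be
a non-zero subobject of $E_K$ in $\cc C_K$ and put $Q=N\cap E$. Then
$N=\bigcup_m\pi^{-m}Q$, so $Q\neq0$. As $E/Q$ embeds in $E_K/N$, it has
no $\pi$-torsion. Therefore $Q/\pi Q$ is a subobject of $E_\kappa$. It
is non-zero by Lemma~\ref{nak}(3), and so it equals $E_\kappa$.
Applying Lemma~\ref{nak}(3) to $E/Q$, we get $Q=E$ and $N=E_K$.
\end{proof}

\begin{prop}\label{gen}
Let $R$ be a domain of finite type over $k$, and let $K$ be a finitely
generated extension of its fraction field. Let $E\in T_R$ and let
$y\in\Spec R$ be a closed point.
\begin{enumerate}
\item If $E_y\in T^{\leq n}$, then $E_K\in\cc D_K^{\leq n}$.
\item If $E_y$ is a simple object of $\cc A$, then $E_K$ is a simple
object of $\cc C_K$.
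\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $R=k$. Then $E_K=E\otimes K$ is a direct sum of
copies of $E$, which gives~(1). If $E$ is simple, then $\End(E)=k$. So
the subobjects of $E\otimes K$ in $\cc C$ are the objects $E\otimes W$,
where $W\subseteq K$ is a $k$-subspace. Only $W=0$ and $W=K$ give
subobjects stable under $K$, which proves~(2).

If $R\neq k$, there is a discrete valuation ring $V$, essentially of
finite type over $k$ and with fraction field $K$, which dominates the
local ring at $y$. Indeed, $K$ is finite over the function field of
$\Spec R\times\bb A^r$ for some $r$. Blow up $\{y\}\times\bb A^r$,
normalize in $K$, and take the local ring at a generic point of the
preimage of the exceptional divisor. The special fibre of $E_V$ is
$E_y\otimes\kappa$. Both assertions now follow from the first case and
Lemma~\ref{dvr}.
\end{proof}

\section{The space of simple objects}\label{moduli}

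An object $E\in T_R$ will be called a {\it Schur object\/} if
$\End(E_y)=\kappa(y)$ and $\Hom(E_y,E_y[i])=0$ for all $y\in\Spec R$
and $i<0$. (Such objects are called simple in~\cite{TV1,TV2}. We keep
that word for its meaning in abelian categories.) We need the
following result; see~\cite[\S\S3.3--3.4]{TV1} and~\cite[\S2]{TV2}.

\begin{thm}[To\"en--Vaqui\'e]\label{tv}
Let $T$ be a saturated dg category.
\begin{enumerate}
\item Being a Schur object is an open condition. The Schur objects form
an Artin stack $\ff M$, which is a $\bb G_m$-gerbe over an algebraic
space $M$ locally of finite type over $k$.
\item For a set $\Sigma$ of objects of $T$ the following are
equivalent:
\begin{enumerate}
\item there is a finitely supported function $\nu:\bb Z\to\bb N$ such
that $\dim\Hom(B,x[i])\leq\nu(i)$ for all $x\in\Sigma$ and $i\in\bb Z$;
\item there are a $k$-algebra $R$ of finite type and $E\in T_R$ such that
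each $x\in\Sigma$ is isomorphic to $E_y$ for some closed point
$y\in\Spec R$.
\end{enumerate}
\end{enumerate}
\end{thm}

A set satisfying the conditions in~(2) is called {\it bounded}. In
this section and the next, $\Sigma$ denotes the set of isomorphism
classes of simple objects of $\cc A$. It is a subset of $M(k)$.

\begin{thm}[Openness]\label{open}
Suppose $\Sigma$ is bounded. Let $R$ be of finite type over $k$, let
$E\in T_R$, and let $u\in Z=\Spec R$ be a closed point with
$E_u\in\Sigma$. Then $E_y\in\Sigma$ for all closed points $y$ in a
neighbourhood of $u$.
\end{thm}

\begin{proof}
After shrinking $Z$, we may assume that each of its irreducible
components contains $u$. By Proposition~\ref{gen}(2), the fibres of $E$
at the generic points of $Z$ are non-zero objects of the heart. By
Proposition~\ref{gen}(1), no closed fibre $E_y$ lies in $T^{\leq-1}$.
So the top non-zero cohomology object $\cc H^j(E_y)$ has $j\geq0$.
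Being noetherian, it has a simple quotient. Thus for every closed point
$y\in Z$ we have
\begin{equation}\label{top}
\Hom(E_y,x[i])\neq0\quad\text{for some $x\in\Sigma$ and some $i\leq0$.}
\end{equation}

Choose $Z'=\Spec R'$ of finite type and $E'\in T_{R'}$ having all
members of $\Sigma$ among its closed fibres. Pull $E$ and $E'$ back to
$Z\times Z'$ and put
$$W=\{w\in Z\times Z'\mid\Hom(E_w,E'_w[i])\neq0\text{ for some }i\leq0\}.$$
This set is closed, by semicontinuity for the perfect complex
$\RHom(E,E')$. Call a closed point $(y,z)\in W$ {\it exceptional\/} if
$E'_z\in\Sigma$ and $E_y\not\cong E'_z$. Let $W_0\subseteq W$ be the
closure of the set of exceptional points. By~\eqref{top}, every closed
point $y$ with $E_y\notin\Sigma$ lies in the image of $W_0$. It is
therefore enough to show that $u$ is not in the closure of this image.

Suppose the contrary. Then $u$ lies in the closure $Z_1\subseteq Z$ of
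the image of an irreducible component $W_1$ of $W_0$. Exceptional
points are dense in $W_1$. In particular, the closure
$Z_1'\subseteq Z'$ of the image of $W_1$ contains a closed point $z$
with $E'_z\in\Sigma$. Give $W_1$, $Z_1$, $Z_1'$ their reduced
structures, and let $K$ be the function field of $W_1$.

Proposition~\ref{gen}(2), applied to $(Z_1,u)$ and to $(Z'_1,z)$, shows
that $E_K$ and $E'_K$ are simple objects of $\cc C_K$. As
$W_1\subseteq W$, there is a non-zero morphism $E_K\to E'_K[i]$ with
$i\leq0$. Necessarily $i=0$, and the morphism is invertible. It extends
to an isomorphism over a dense open subset of $W_1$. This subset
contains an exceptional point, a contradiction.
\end{proof}

\begin{cor}\label{space}
If $\Sigma$ is bounded, there is a quasi-compact open subspace
$X\subseteq M$ with $X(k)=\Sigma$.
\end{cor}

\begin{proof}
Since $\ff M\to M$ is a gerbe, $M$ is covered by affine \'etale charts
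that lift to $\ff M$. Applying Theorem~\ref{open} to these charts, we
obtain an open subspace $X$ with $X(k)=\Sigma$. Let $Z'$ and $E'$ be as
in the preceding proof. The preimage of $X$ in the Schur locus of $Z'$
is quasi-compact, so its image lies in a quasi-compact open subspace of
$X$. That subspace contains every $k$-point of $X$, and hence equals
$X$.
\end{proof}

Assume from now on that $\Sigma$ is bounded. We fix an \'etale
surjection $U=\Spec R\to X$ together with a lift to $\ff M$, that is,
an object $P\in T_R$. The closed fibres of $P$ are precisely the simple
objects of $\cc A$. The dual $P^\vee=\RHom_R(P,R)$ is a left
$B$-module, and we set
$$\Psi:\cc D\to D(R),\qquad\Psi(F)=F\lt_BP^\vee,\qquad\Psi^i=H^i\circ\Psi.$$
The functor $\Psi$ preserves colimits and satisfies
\begin{equation}\label{adj}
\Hom_{D(R)}(\Psi(F),N)\cong\Hom_{\cc D}(F,P\lt_RN).
\end{equation}
For a $k$-algebra $A$, the same formula defines a functor
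$\Psi:\cc D_A\to D(A\otimes R)$, which commutes with extension and
restriction of scalars in $A$. If $F\in T_A$, then $\Psi(F)$ is the
perfect complex dual to $\RHom(F\otimes R,A\otimes P)$. In particular,
$$\cc K=\Psi(P)$$
is a perfect complex on $U\times U$, whose derived fibre at a closed
point $(y,y')$ is $\RHom(P_y,P_{y'})^*$.

\begin{prop}\label{sep}
The algebraic space $X$ is separated, so that $\Gamma=U\times_XU$ is a
closed subscheme of $U\times U$. Moreover, $H^i(\cc K)=0$ for $i>0$,
and $H^0(\cc K)$ is an invertible $\cc O_\Gamma$-module.
\end{prop}

\begin{proof}
Simple objects of $\cc A$ have no negative extensions, and the space of
morphisms between two of them has dimension at most one. Hence
$H^i(\cc K)=0$ for $i>0$, and $\cc K^0=H^0(\cc K)$ is locally generated
by one element. So $\cc K^0$ is an invertible sheaf on the closed
subscheme $\Gamma'$ defined by its annihilator. We have to show that
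$\Gamma'=U\times_XU$.

Let $f:\Spec A\to U\times U$ be a morphism with $A$ of finite type, and
let $P_1,P_2\in T_A$ be the two pull-backs of $P$. Then
$$\Hom(P_1,P_2)=\Hom_A(f^*\cc K^0,A),$$
compatibly with base change. A morphism $P_1\to P_2$ is invertible if
and only if it is so on all closed fibres. The fibres being simple,
this means that it is non-zero on each of them, that is, the
corresponding map $f^*\cc K^0\to A$ is surjective. Such a surjection
exists \'etale locally on $\Spec A$ if and only if $f$ factors through
$\Gamma'$. On the other hand, $P_1$ and $P_2$ are \'etale locally
isomorphic if and only if $f$ factors through $U\times_XU$.
\end{proof}

\section{The exactness theorem}\label{exactness}

We keep the notation of the preceding section, and assume in addition
that for all $x,x'\in\Sigma$
\begin{equation}\label{star}
\Hom(x,x'[i])=0\quad\text{unless $x\cong x'$ and $i\leq\dim_xM$.}
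\end{equation}
We shall use the following consequence of the intersection theorem.

\begin{thm}[Bridgeland--Iyengar~\cite{BI}; cf.~\cite{BM}]\label{bi}
Let $S$ be a noetherian local ring of dimension $d$ containing a field.
Let $C$ be a complex of finitely generated free $S$-modules,
concentrated in degrees $[-d,0]$, with cohomology of finite length. If
$H^0(C)$ is the residue field, then $S$ is regular and $H^i(C)=0$ for
$i\neq0$.
\end{thm}

\begin{prop}\label{kernel}
The space $X$ is smooth. For $x\in\Sigma$, the complex $\Psi(x)$ is the
structure sheaf of the fibre of $U\to X$ over $x$. The complex $\cc K$
is an invertible $\cc O_\Gamma$-module placed in degree zero.
\end{prop}

\begin{proof}
Write $x=P_y$. Then $\Psi(x)$ is the derived restriction of $\cc K$ to
$\{y\}\times U$. By Proposition~\ref{sep}, $\Psi^0(x)$ is the structure
sheaf of the fibre $\Gamma_y$, which is finite and reduced because
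$\Gamma\to U$ is \'etale and of finite type. By~\eqref{star}, the whole
complex $\Psi(x)$ is supported on $\Gamma_y$.

Let $y'\in\Gamma_y$. The minimal free complex representing the
localization of $\Psi(x)$ at $y'$ has rank $\dim\Hom(x,x[i])$ in degree
$-i$. By~\eqref{star} it is concentrated in degrees $[-d,0]$, where
$d=\dim_xM=\dim\cc O_{U,y'}$. Theorem~\ref{bi} shows that
$\cc O_{U,y'}$ is regular and that $\Psi(x)=\Psi^0(x)$. This proves the
first two assertions.

The derived restriction of $\cc K$ to every closed fibre of the first
projection is thus a sheaf. It follows that $\cc K$ is a
sheaf~\cite[4.3]{Br}, and Proposition~\ref{sep} gives the last
assertion.
\end{proof}

\begin{cor}\label{generic}
Let $\zeta\in U$ be any point. Then $P_\zeta$ is a simple object of
$\cc C_{\kappa(\zeta)}$, and $\Psi^i(P_\zeta)=0$ for $i\neq0$.
\end{cor}

\begin{proof}
The first assertion is Proposition~\ref{gen}(2) for the closure of
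$\zeta$. The second holds because
$\Psi(P_\zeta)=\kappa(\zeta)\lt_R\cc K$ and $\cc K$ is flat over the
first factor.
\end{proof}

\begin{thm}[Exactness]\label{exact}
We have $\Psi^i(F)=0$ for all $F\in\cc C$ and $i\neq0$. If $F\in\cc A$
is non-zero, then $\Psi^0(F)\neq0$.
\end{thm}

\begin{proof}
Let $F\in\cc A$ and let $y\in U$ be a closed point. By~\eqref{adj},
$$\Hom(\Psi(F),\kappa(y)[i])=\Hom(F,P_y[i]).$$
This vanishes for $i<0$, so the perfect complex $\Psi(F)$ has no
cohomology in positive degrees. If $F\neq0$, then some $P_y$ is a
quotient of $F$, and so $\Psi^0(F)\neq0$.

Call an object $F$ {\it acyclic\/} if $\Psi^i(F)=0$ for all $i<0$. Since
$\Psi$ preserves filtered colimits, it remains to show that every
object of $\cc A$ is acyclic. Suppose that some object is not. Dividing
it by a subobject which is maximal among those with non-acyclic
quotient, we obtain $F\in\cc A$ such that
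\begin{equation}\label{crit}
\text{$F$ is not acyclic, but $F/F'$ is acyclic whenever $0\neq F'\subseteq F$.}
\end{equation}

We first replace $F$ by a subobject that embeds in some $P_\zeta$. If
$0\neq F'\subseteq F$, the long exact sequence shows that
$\Psi^i(F')\to\Psi^i(F)$ is bijective for $i<0$ and injective for
$i=0$. The same is then true of $\Psi^i(F'')\to\Psi^i(F')$ whenever
$0\neq F''\subseteq F'$, so that $F'/F''$ is acyclic. Hence every
non-zero subobject of $F$ again satisfies~\eqref{crit}.

Among the non-zero subobjects $F'$ choose one for which the non-empty
closed set $\supp\Psi^0(F')\subseteq U$ is minimal, and call it $F$.
Now all non-zero subobjects give the same support. Let $\zeta$ be a
generic point of this support. Replace $F$ once more by a non-zero
subobject $F'$ for which the $R_\zeta$-module $\Psi^0(F')\otimes_RR_\zeta$
has the least length. Then $\zeta\in\supp\Psi^0(F)$, whereas
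$\zeta\notin\supp\Psi^0(F/F')$ for every non-zero $F'\subseteq F$.
By~\eqref{adj},
$$\Hom_{\cc C}(N,P_\zeta)=\Hom_R(\Psi^0(N),\kappa(\zeta))
\quad\text{for all }N\in\cc A.$$
So there is a non-zero morphism $F\to P_\zeta$, and it does not factor
through a proper quotient of $F$. We may therefore regard $F$ as a
subobject of $P_\zeta$ in $\cc C$.

Each $a\in\kappa(\zeta)^\times$ acts as an automorphism of $P_\zeta$,
and carries $F$ to an isomorphic subobject $aF$. Given a finite subset
$I\subseteq\kappa(\zeta)^\times$ containing $1$, put
$F_I=\sum_{a\in I}aF$. The directed union of the $F_I$ is non-zero and
stable under $\kappa(\zeta)$. By Corollary~\ref{generic} it equals
$P_\zeta$.

We claim that $\Psi^i(F_I)\to\Psi^i(F_I+aF)$ is injective for all $a$
and all $i<0$. If $F_I\cap aF=0$, then $F_I$ is a direct summand of
$F_I+aF$, and the claim is clear. Otherwise
$$(F_I+aF)/F_I\cong aF/(F_I\cap aF)$$
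is isomorphic to a proper quotient of $F$. It is acyclic
by~\eqref{crit}, and the claim follows from the long exact sequence.

Consequently, for $i<0$ the module $\Psi^i(F)$ embeds in
$$\varinjlim_I\Psi^i(F_I)=\Psi^i(P_\zeta),$$
which is zero by Corollary~\ref{generic}. This
contradicts~\eqref{crit}.
\end{proof}

\begin{thm}\label{proper}
The algebraic space $X$ is proper over $k$.
\end{thm}

\begin{proof}
Let $V$ be the local ring of a closed point on a smooth curve, with
uniformizer $\pi$ and fraction field $K$, and let $g:\Spec K\to X$ be a
$k$-morphism. We claim that $g$ extends over some valuation ring $V'$
which dominates $V$ and whose fraction field is an extension of $K$.

After replacing the curve by a finite cover, we may assume that $g$
lifts to $U$. By Proposition~\ref{gen}(2), the pull-back $P_K$ is a
simple object of $\cc C_K$. Choose a non-zero subobject $F$ of $P_K$ in
$\cc C$ with $F\in\cc A$, and let $E$ be the image of
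$F\otimes V\to P_K$. It is a noetherian object of $\cc C_V$ without
$\pi$-torsion, and $E_K=P_K$. By Lemma~\ref{nak}, $E$ belongs to $T_V$
and $E/\pi E$ is a non-zero object of $\cc A$.

By Theorem~\ref{exact}, the perfect complex $L=\Psi(E)$ is a finitely
generated $V\otimes R$-module, and there is an exact sequence
$$0\to L\xrightarrow{\ \pi\ }L\to\Psi^0(E/\pi E)\to0$$
whose last term is non-zero. Choose a prime $\ff q\in\supp L$
containing $\pi$, and a minimal prime $\ff p\subseteq\ff q$ of $L$.
Since $\pi$ is not a zero divisor on $L$, we have $\pi\notin\ff p$. So
$\ff p$ lies in the support of
$$K\otimes_VL=\Psi(P_K)=K\otimes_R\cc K,$$
which is $\Spec K\times_XU$ by Proposition~\ref{kernel}. Let $V'$ be a
valuation ring of $\kappa(\ff p)$ dominating
$((V\otimes R)/\ff p)_{\ff q}$. Then $V'$ dominates $V$, and the
composite $\Spec V'\to U\to X$ agrees with $g$ at the generic point.
The claim is proved.

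We already know that $X$ is separated and of finite type. By Chow's
lemma~\cite[IV.3.1]{Kn} there is a projective surjection $Y\to X$ with
$Y$ quasi-projective. It suffices to show that $Y$ equals its closure
$\overline Y$ in a projective space. If it does not, take an
irreducible curve in $\overline Y$ meeting both $Y$ and its complement.
Its normalization yields a ring $V$ as above and a morphism
$\Spec V\to\overline Y$ which sends the generic point into $Y$ and the
closed point outside $Y$. By the claim and the properness of $Y\to X$,
the morphism $\Spec K\to Y$ extends to $\Spec V'\to Y$. This
contradicts the separatedness of $\overline Y$.
\end{proof}

\section{The recognition theorem}\label{main}

Twisted sheaves on an algebraic space will be viewed as sheaves of a
fixed weight on a $\bb G_m$-gerbe. For a closed point $x$ we denote by
$\cc O_x$ the twisted sheaf of length one supported at $x$. The first
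lemma is well known.

\begin{lem}\label{sat}
If $X$ is a smooth proper algebraic space and
$\alpha\in H^2_{et}(X,\bb G_m)$, then $\Perf(X,\alpha)$ is saturated.
\end{lem}

\begin{proof}
The twisted derived category is generated by a single perfect complex
$G$, and its compact objects are the perfect complexes
(see~\cite[\S9]{HR}, and~\cite{To} for schemes). The dg algebra
$\RHom(G,G)$ is proper because $X$ is proper. The complex
$G^\vee\boxtimes G$ generates the corresponding twisted derived category
of $X\times X$. Under the resulting equivalence with bimodules, the
diagonal bimodule corresponds to the structure sheaf of the diagonal.
The latter is perfect because $X$ is smooth and separated.
\end{proof}

\begin{defs}
An object $x\in T$ is a {\it point object of dimension $d$} if the dg
algebra $\RHom(x,x)$ is quasi-isomorphic to the exterior algebra
$\Lambda$ on $d$ generators of degree one, with zero differential.
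\end{defs}

In~\cite{TV2} it is also required that $\bb Sx\cong x[d]$. We shall not
need this. The next lemma is the usual consequence of Koszul duality.

\begin{lem}\label{koszul}
A point object $x$ of dimension $d$ is a Schur object with
$\dim_xM\geq d$.
\end{lem}

\begin{proof}
Only the inequality needs proof. Let $A=k[t_1,\ldots,t_d]$ and
$A_n=A/(t_1,\ldots,t_d)^n$. The contraction operators on the Koszul
complex give a quasi-isomorphism $\Lambda\simeq\RHom_A(k,k)$. So the
derived category of $\Lambda$ is equivalent to the category $D_0(A)$ of
complexes supported at the origin. We obtain a fully faithful dg
functor $\iota:D_0(A)\to\cc D$ which preserves colimits and takes $k$
to $x$.

The action of $A_n$ on itself makes $E_n=\iota(A_n)$ an object of
$\cc D_{A_n}$, with $(E_{n+1})_{A_n}\cong E_n$ and $E_1=x$. Each $E_n$
is perfect over $A_n$, because its reduction is perfect over $k$. Hence
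the $E_n$ define a local homomorphism
$\widehat{\cc O}_{M,x}\to k[[t_1,\ldots,t_d]]$. For any surjection
$A_2\to k[\varepsilon]/(\varepsilon^2)$, the induced deformation of $x$
is the image under $\iota$ of a non-split self-extension of $k$, and is
therefore non-trivial. So the homomorphism is surjective on cotangent
spaces. Both rings being complete, it is surjective.
\end{proof}

The Recognition Theorem can now be assembled from these results.

\begin{thm}[Recognition]\label{rec}
Let $T$ be a saturated dg category and let $\cc A$ be the heart of a
bounded $t$-structure on $T$. The following are equivalent:
\begin{enumerate}
\item there are a smooth proper algebraic space $X$, a class
$\alpha\in H^2_{et}(X,\bb G_m)$, and an equivalence of dg categories
$T\simeq\Perf(X,\alpha)$ taking $\cc A$ onto $\coh(X,\alpha)$;
\item $\cc A$ is noetherian, and its simple objects form a bounded set
satisfying~\eqref{star}.
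\end{enumerate}
If {\rm(2)} holds, one can take for $X$ the open subspace of $M$
parametrizing the simple objects of $\cc A$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. The category $\coh(X,\alpha)$ is noetherian, and
its simple objects are the sheaves $\cc O_x$. They are pairwise
orthogonal. They form a bounded set, because a perfect generator is
represented on an affine \'etale cover of $X$ by a bounded complex of
vector bundles. An \'etale local computation shows that $\cc O_x$ is a
point object of dimension $\dim_xX$. Now~\eqref{star} follows from
Lemma~\ref{koszul}.

$(2)\Rightarrow(1)$. Let $X$ be the space of Corollary~\ref{space}. It
is smooth and proper by Proposition~\ref{kernel} and
Theorem~\ref{proper}. The gerbe $\ff M\times_MX$ carries the universal
object $\cc P$, a perfect complex of weight $1$ with a right action of
$B$. Let $\alpha$ be the class for which the complexes of weight $-1$
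are $\alpha$-twisted. Define dg functors
$$\Psi_X:T\to\Perf(X,\alpha),\qquad\Psi_X(F)=F\lt_B\cc P^\vee,$$
and
$$\Phi:\Perf(X,\alpha)\to T,\qquad\Phi(N)=R\Gamma(X,\cc P\lt_{\cc O}N).$$
Here $\cc P\lt_{\cc O}N$ has weight zero, and so descends to a perfect
complex on $X$. Since $X$ is proper, the $B$-module $\Phi(N)$ has
finite-dimensional total cohomology, and thus does belong to $T$. As
in~\eqref{adj}, $\Psi_X$ is left adjoint to $\Phi$.

The pull-back of $\Psi_X(F)$ to $U$ is $\Psi(F)$. By
Theorem~\ref{exact} and the boundedness of the $t$-structure, $\Psi_X$
is $t$-exact and annihilates no non-zero object.

We have $\Phi(\cc O_x)=x$, and $\Psi_X(x)\cong\cc O_x$ by
Proposition~\ref{kernel}. The counit $\Psi_X\Phi(\cc O_x)\to\cc O_x$ is
adjoint to the identity of $x$. It is therefore non-zero, and hence
invertible. It follows that $\Phi$ induces bijections
$$\Hom(\cc O_x,\cc O_{x'}[i])\to\Hom(x,x'[i])$$
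for all $x,x'$ and $i$.

Both categories have Serre functors, by Lemma~\ref{sat}, so $\Phi$ also
has a right adjoint. An exact functor with both adjoints is fully
faithful as soon as it is bijective on the graded morphism spaces
between the members of a spanning class~\cite[2.3]{Br}. The sheaves
$\cc O_x$ form a spanning class, and so $\Phi$ is fully faithful.
Consequently $\Psi_X$ annihilates the cone of the unit
$F\to\Phi\Psi_X(F)$ for every $F\in T$, and this cone is zero. Thus
$\Psi_X$ is a $t$-exact equivalence.
\end{proof}

Whether the twist is trivial can be read off from the Euler form
$\chi(E,F)=\sum_i(-1)^i\dim\Hom(E,F[i])$.

\begin{cor}
In the situation of Theorem~\ref{rec}, $\alpha=0$ if and only if there
is an object $F\in T$ with $\chi(F,x)=1$ for every simple object $x$.
\end{cor}

\begin{proof}
If $\alpha=0$, take the structure sheaf. Conversely, $F$ corresponds to
a twisted perfect complex of rank one. Its determinant is an
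$\alpha$-twisted line bundle, which trivializes $\alpha$.
\end{proof}

\section{Systems of points}\label{systems}

In~\cite{TV2} the set of points is given first, and the $t$-structure
is derived from it. In this section $\Sigma$ is a set of isomorphism
classes of objects of $T$. Its members are {\it pairwise orthogonal\/}
if $\RHom(x,x')=0$ for distinct $x,x'\in\Sigma$.

\begin{defs}
The set $\Sigma$ {\it cogenerates\/} a $t$-structure on $T$ if
$$T^{\leq0}=\{F\in T\mid\Hom(F,x[i])=0
\text{ for all $x\in\Sigma$ and $i<0$}\}.$$
\end{defs}

\begin{lem}\label{simple}
Let $\Sigma$ be a set of pairwise orthogonal Schur objects which
cogenerates a $t$-structure with heart $\cc A$. Then $\Sigma$ is the set
of simple objects of $\cc A$.
\end{lem}

\begin{proof}
Each $x\in\Sigma$ lies in $T^{\leq0}$, because there are no negative
extensions between members of $\Sigma$. It is right orthogonal to
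$T^{\leq-1}$ by definition, so $x\in\cc A$. A non-zero object of
$\cc A$ does not lie in $T^{\leq-1}$, and hence has a non-zero morphism
to some member of $\Sigma$.

Let $Q$ be a non-zero quotient of $x$, and choose a non-zero morphism
$Q\to x'$ with $x'\in\Sigma$. The composite $x\to Q\to x'$ is non-zero,
hence invertible, and so $Q=x$. Thus $x$ is simple. Conversely, a simple
object has a non-zero morphism to some $x\in\Sigma$, and this is an
isomorphism.
\end{proof}

If $\Sigma$ is the set of closed points of an open subspace
$M_\Sigma\subseteq M$ with universal object $\cc P$, then the functor
of To\"en and Vaqui\'e is
$$\phi_\Sigma(F)=\RHom_B(F,\cc P).$$
It takes $T^{op}$ to perfect complexes of weight $1$ on
$\ff M\times_MM_\Sigma$.

\begin{thm}[Properness]\label{sys}
Let $\Sigma$ be a bounded set of pairwise orthogonal point objects in a
saturated dg category $T$. Suppose that $\Sigma$ cogenerates a bounded
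$t$-structure with noetherian heart. Then $\Sigma$ is the set of closed
points of a smooth and proper open subspace $M_\Sigma\subseteq M$, and
$\phi_\Sigma$ is an equivalence. Moreover, the equivalence
$F\mapsto\phi_\Sigma(F)^\vee$ takes the given $t$-structure to the
standard one.
\end{thm}

\begin{proof}
By Lemma~\ref{simple}, $\Sigma$ is the set of simple objects of the
heart. A point object of dimension $d$ has no self-extensions in
degrees greater than $d$, so~\eqref{star} holds by Lemma~\ref{koszul}.
Therefore Theorem~\ref{rec} applies with $X=M_\Sigma$. The equivalence
$\Psi_X$ constructed in its proof is the functor
$F\mapsto\phi_\Sigma(F)^\vee$.
\end{proof}

\section{Simple objects fixed by the Serre functor}

When the Serre functor acts on the simple objects by a shift,
orthogonality can be replaced by a dimension estimate. This is the
argument of Bridgeland, King and Reid~\cite{BKR}. Combined with
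Theorem~\ref{rec}, it gives a criterion of their kind for the simple
objects of a noetherian heart, in which properness of the moduli space
is part of the conclusion.

\begin{thm}\label{bkr}
Let $\cc A$ be a noetherian heart of a bounded $t$-structure on $T$
whose simple objects form a bounded set, and let $X\subseteq M$ be
their moduli space. Suppose that
\begin{enumerate}
\item $X$ has pure dimension $d$ and $\bb Sx\cong x[d]$ for every simple
object $x$;
\item the locus in $X\times X$ of pairs $(x,x')$ with $x\not\cong x'$
and $\RHom(x,x')\neq0$ has dimension at most $d+1$.
\end{enumerate}
Then $X$ is smooth and proper, and for some $\alpha$ there is an
equivalence $T\simeq\Perf(X,\alpha)$ taking $\cc A$ onto
$\coh(X,\alpha)$.
\end{thm}

\begin{proof}
By Serre duality, $\Hom(x,x'[i])=\Hom(x',x[d-i])^*$. This vanishes for
$i>d$. If $x\not\cong x'$, it vanishes unless $1\leq i\leq d-1$. So on
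the open set $(U\times U)\setminus\Gamma$ the complex $\cc K$ is zero
if $d\leq1$, and otherwise it is locally represented by a complex of
free modules in degrees $[1-d,-1]$.

The intersection theorem says that if a complex
$0\to C_m\to\cdots\to C_0\to0$ of finitely generated free modules over
a noetherian local ring has non-zero homology of finite length, then
the ring has dimension at most $m$ (see~\cite[\S5]{BKR}). Hence every
irreducible component of $\supp\cc K\setminus\Gamma$ has codimension at
most $d-2$ in $U\times U$, and so has dimension at least $d+2$. By~(2)
there is no such component. Thus~\eqref{star} holds, and
Theorem~\ref{rec} applies.
\end{proof}

In dimension one no hypothesis on the moduli space is needed, and the
heart need not be assumed hereditary (cf.~\cite{RV}).

\begin{cor}
Let $\cc A$ be a noetherian heart of a bounded $t$-structure on $T$.
Suppose that its simple objects form a bounded set and satisfy
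$\bb Sx\cong x[1]$. Then there is an equivalence $T\simeq\Perf(X)$ taking
$\cc A$ onto $\coh X$, where $X$ is a finite disjoint union of smooth
projective curves.
\end{cor}

\begin{proof}
By Serre duality, the tangent space $\Hom(x,x[1])$ of $M$ at $x$ is
one-dimensional, and the obstruction space $\Hom(x,x[2])$ is zero.
Hence $X$ has pure dimension one. Condition~(2) of Theorem~\ref{bkr} is
automatic for $d=1$. Finally, a smooth proper algebraic space of
dimension one is a projective scheme, and $\alpha=0$ by Tsen's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} D. Abramovich, A. Polishchuk, {\em Sheaves of
$t$-structures and valuative criteria for stable complexes}, J. reine
angew. Math. 590 (2006), 89--130.

\bibitem{AGH} B. Antieau, D. Gepner, J. Heller, {\em $K$-theoretic
obstructions to bounded $t$-structures}, Invent. Math. 216 (2019),
241--300.

\bibitem{AZ} M. Artin, J. J. Zhang, {\em Abstract Hilbert schemes},
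Algebr. Represent. Theory 4 (2001), 305--394.

\bibitem{BO} A. Bondal, D. Orlov, {\em Reconstruction of a variety from
the derived category and groups of autoequivalences}, Compos. Math. 125
(2001), 327--344.

\bibitem{Br} T. Bridgeland, {\em Equivalences of triangulated categories
and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999),
25--34.

\bibitem{BI} T. Bridgeland, S. Iyengar, {\em A criterion for regularity
of local rings}, C. R. Math. Acad. Sci. Paris 342 (2006), 723--726.

\bibitem{BKR} T. Bridgeland, A. King, M. Reid, {\em The McKay
correspondence as an equivalence of derived categories}, J. Amer. Math.
Soc. 14 (2001), 535--554.

\bibitem{BM} T. Bridgeland, A. Maciocia, {\em Fourier--Mukai transforms
for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002), 629--657.

\bibitem{CG} J. Calabrese, M. Groechenig, {\em Moduli problems in abelian
categories and the reconstruction theorem}, Algebr. Geom. 2 (2015),
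1--18.

\bibitem{Ga} P. Gabriel, {\em Des cat\'egories ab\'eliennes}, Bull. Soc.
Math. France 90 (1962), 323--448.

\bibitem{HR} J. Hall, D. Rydh, {\em Perfect complexes on algebraic
stacks}, Compos. Math. 153 (2017), 2318--2367.

\bibitem{Kn} D. Knutson, {\em Algebraic spaces}, Lecture Notes in Math.
203, Springer-Verlag, Berlin, 1971.

\bibitem{RV} I. Reiten, M. Van den Bergh, {\em Noetherian hereditary
abelian categories satisfying Serre duality}, J. Amer. Math. Soc. 15
(2002), 295--366.

\bibitem{To} B. To\"en, {\em Derived Azumaya algebras and generators for
twisted derived categories}, Invent. Math. 189 (2012), 581--652.

\bibitem{TV1} B. To\"en, M. Vaqui\'e, {\em Moduli of objects in
dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007), 387--444.

\bibitem{TV2} B. To\"en, M. Vaqui\'e, {\em Syst\`emes de points dans les
dg-cat\'egories satur\'ees}, Ann. Fac. Sci. Toulouse Math. (6) 25
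(2016), 583--618; arXiv:1504.07748.

\end{thebibliography}
\end{document}
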